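\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\mathrm{Hom}_{\mathfrak{g}}}

\begin{document}

\title[Socles of translated simple modules]
{A short proof that translated simple modules\\ have essential socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mackaay, Mazorchuk and Miemietz showed that, over a complex semi-simple
Lie algebra, the tensor product of a finite dimensional module with a
holonomic simple module has an essential socle of finite length. We give
a short proof of this theorem which needs neither primitive ideals nor
Kazhdan-Lusztig cells. It does not use holonomicity either, and so it
establishes the result for all simple modules.
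\end{abstract}

\maketitle

\section{Motivation and description of the results}\label{s1}

\subsection{Motivation and earlier work}\label{s1.1}

Throughout, $\mathfrak{g}$ is a finite dimensional complex semi-simple Lie
algebra. Take a simple $\mathfrak{g}$-module $L$ and a finite dimensional
$\mathfrak{g}$-module $V$. The module $V\otimes_{\mathbb{C}}L$ is
noetherian, but Stafford showed that its length can be infinite, see
\cite[Theorem~4.1]{St}. It is therefore not clear that it has any simple
submodule. Chen, Coulembier and Mazorchuk asked in \cite{CCM} whether its
socle is always essential, that is, whether each of its non-zero
submodules contains a simple one. Their reason came from Lie
superalgebras: a positive answer allows one to present simple supermodules
as quotients of modules induced from simple modules over the even part.

In type $A$, the answer is positive by \cite[Theorem~23]{CCM}. The main
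theorem of Mackaay, Mazorchuk and Miemietz, \cite[Theorem~21]{MMM}, gives
a positive answer in all types when $L$ is {\em holonomic}, which means
that no simple module with the same annihilator has smaller
Gelfand-Kirillov dimension. Some non-holonomic modules in classical types
are covered by \cite[Theorem~23]{MMM}. The general case is stated as an
expectation in \cite[Subsection~1.2]{MMM}.

\subsection{Main result}\label{s1.2}

We prove the following statement, which contains \cite[Theorem~21]{MMM}.

{\bf Theorem~\ref{thm-main}.}
{\em For every simple $\mathfrak{g}$-module $L$ and every finite
dimensional $\mathfrak{g}$-module $V$, the socle of
$V\otimes_{\mathbb{C}}L$ is essential and has finite length. Moreover,
each simple submodule of $V\otimes_{\mathbb{C}}L$ is a quotient of
$E\otimes_{\mathbb{C}}L$, for some finite dimensional
$\mathfrak{g}$-module $E$.}

The second assertion settles \cite[Conjecture~9]{MMM}, see
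Corollary~\ref{cor-sym}.

\subsection{The method and its origins}\label{s1.3}

The proof in \cite[Section~5]{MMM} attaches a two-sided Kazhdan-Lusztig
cell to $L$ via the classification of primitive ideals, and uses a Duflo
involution to reduce to projective functors from this cell. A hypothetical
submodule with zero socle is then embedded into a limit of modules of
smaller Gelfand-Kirillov dimension. Holonomicity, together with the link
between cells and Gelfand-Kirillov dimension, ensures that the functors
from the cell kill these modules.

We replace all of these steps by a counting argument. We embed
$V\otimes_{\mathbb{C}}L$ into $\theta L$, for one large self-adjoint
projective functor $\theta$. An eigenvector of a non-negative matrix gives
two functions on modules which $\theta$ multiplies by the same scalar. One
of them, $g$, is additive on short exact sequences. The other one, $h$,
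counts homomorphisms from $\theta L$ and is subadditive. Looking at a
module on which $h/g$ is maximal, we find that $h$ is a multiple of $g$,
and hence additive. It follows that every non-zero submodule of $\theta L$
receives a non-zero map from $\theta L$. For a small enough submodule, the
image of this map is simple.

The two substantial inputs from Lie theory are the finiteness of the
number of indecomposable projective functors between given central
characters, and the additivity of the Bernstein number. Both are classical,
and both are also used in \cite{MMM}.

Several ideas in the argument are borrowed. The restriction to finitely
many central characters appears in \cite[Subsection~3.2]{CCM} and
\cite[Subsection~5.2]{MMM}. Our last step is a variant of the descent on
the Bernstein number in \cite[Subsection~3.1]{CCM}. Averaging over a
Perron-Frobenius eigenvector is standard for fusion categories and in
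$2$-representation theory, see \cite[Section~8]{ENO} and \cite{KM}.
Maximizing a ratio of two multiplicities is adapted from Skryabin's proof
of the projectivity of Hopf modules, see \cite[Theorem~3.5]{Sk}. Our
Proposition~\ref{prop-add} can be viewed as an analogue, for modules of
possibly infinite length, of that theorem and of the projectivity results
in \cite[Theorem~2]{KMMZ} and \cite{CSZ}. None of the results cited in
this paragraph is used in the proof.

\subsection{Structure of the paper}\label{s1.4}

Section~\ref{s2} states the standard facts on which we rely.
In Section~\ref{s3}, we construct the function $h$ and show that it is
additive. The main result and two corollaries are deduced in
Section~\ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{Conventions}\label{s2.1}

All $\mathfrak{g}$-modules below are finitely generated, and hence
noetherian. By Dixmier's version of Schur's lemma, each endomorphism of a
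simple $\mathfrak{g}$-module is a scalar, see \cite[Section~2.6]{Di}. In
particular, simple modules have central characters.

A real-valued function $f$ on isomorphism classes of modules is called
{\em additive} if $f(M)=f(M')+f(M'')$, for every short exact sequence
$0\to M'\to M\to M''\to 0$ of modules in its domain. It is called
{\em subadditive} if $f(M)\leq f(M')+f(M'')$, for every such sequence.

\subsection{Projective functors}\label{s2.2}

For a central character $\chi$, write $\mathscr{M}_\chi$ for the category
of finitely generated $\mathfrak{g}$-modules killed by some power of
$\ker(\chi)$, and put $\mathscr{M}=\bigoplus_\chi\mathscr{M}_\chi$. If $E$
is a finite dimensional $\mathfrak{g}$-module, then
$E\otimes_{\mathbb{C}}{}_-$ preserves $\mathscr{M}$, see
\cite[Theorem~5.1]{Ko} and \cite[Section~2]{BG}.

Let $\mathscr{N}$ be the direct sum of finitely many of the
$\mathscr{M}_\chi$. Denote by $T_E$ the endofunctor of $\mathscr{N}$ which
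tensors with $E$ and then projects onto $\mathscr{N}$. It is exact and
biadjoint to $T_{E^*}$. A {\em projective endofunctor} of $\mathscr{N}$ is
a direct summand of some $T_E$. Since $T_ET_{E'}$ is a direct summand of
$T_{E\otimes E'}$, projective endofunctors are closed under composition.
From the classification of Bernstein and Gelfand, see
\cite[Theorem~3.3]{BG}, we need only the following consequence:
\begin{quote}
{\em There are finitely many projective endofunctors
$\theta_1,\dots,\theta_m$ of $\mathscr{N}$ such that each projective
endofunctor of $\mathscr{N}$ is isomorphic to a finite direct sum of
copies of the $\theta_i$.}
\end{quote}

\subsection{Gelfand-Kirillov dimension}\label{s2.3}

For the facts in this subsection, see \cite[Chapter~7]{KL} and
\cite[Lemma~8.8]{Ja}. Fix an integer $d\geq 0$. The class of finitely
generated modules $M$ with $\mathrm{GKdim}(M)\leq d$ is closed under
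subquotients, finite direct sums and tensoring with finite dimensional
modules. For such an $M$, choose a finite dimensional generating subspace
$M_0$ and put
\begin{displaymath}
e_d(M)=\lim_{n\to\infty}\frac{d!}{n^d}\,\dim\big(U_n(\mathfrak{g})M_0\big),
\end{displaymath}
where $U_n(\mathfrak{g})$ is the standard filtration of the enveloping
algebra. This is a non-negative integer independent of $M_0$, and the
function $e_d$ is additive. If $M$ is non-zero and
$\mathrm{GKdim}(M)=d$, then $e_d(M)$ is the {\em Bernstein number} of $M$
and is at least $1$.

\subsection{Non-negative matrices}\label{s2.4}

We use the weakest form of the Perron-Frobenius theorem, see
\cite[Theorem~8.3.1]{HJ}: a square matrix with non-negative real entries
has a non-zero eigenvector with non-negative real entries. The
corresponding eigenvalue is then real and non-negative.

\section{Structure of $\theta L$}\label{s3}

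\subsection{Reduction to one functor}\label{s3.1}

Fix a simple module $L$ and a finite dimensional module $V$. Choose
$\mathscr{N}$ as in Subsection~\ref{s2.2} so that it contains both $L$ and
$V\otimes_{\mathbb{C}}L$. For each $i$, choose $E_i$ such that $\theta_i$
is a direct summand of $T_{E_i}$. Let $E$ be the direct sum of
$\mathbb{C}\oplus V\oplus E_1\oplus\dots\oplus E_m$ and its dual, and set
\begin{displaymath}
\theta=T_E,\qquad P=\theta L.
\end{displaymath}
Then $\theta$ is self-adjoint and has each $\theta_i$ as a direct summand.
Both $L$ and $V\otimes_{\mathbb{C}}L$ are direct summands of $P$. If
$\theta'$ is any projective endofunctor of $\mathscr{N}$, then
$\theta'\theta$ is a finite direct sum of copies of the $\theta_i$.
Evaluating at $L$, we get that
\begin{equation}\label{eq-summand}
\theta'P\ \text{ is a direct summand of }\ P^{\oplus k},\ \text{ for some }k.
\end{equation}

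Let $\mathscr{A}$ be the full subcategory of $\mathscr{N}$ formed by all
modules isomorphic to subquotients of the modules $P^{\oplus k}$. By
\eqref{eq-summand} and exactness, it is stable under projective
endofunctors. Put $d=\mathrm{GKdim}(L)$. By Subsection~\ref{s2.3}, the
formula
\begin{displaymath}
\ell(M)=e_d(\theta M)
\end{displaymath}
defines an additive function on $\mathscr{A}$ with values in
$\mathbb{Z}_{\geq 0}$.

\begin{lemma}\label{lem-bound}
For $M\in\mathscr{A}$, we have $\dim\Hom(P,M)\leq\ell(M)$.
\end{lemma}

\begin{proof}
We have $\Hom(P,M)\cong\Hom(L,\theta M)$. As $L$ is simple with
endomorphism algebra $\mathbb{C}$, any $k$ linearly independent maps
$L\to\theta M$ define an embedding $L^{\oplus k}\hookrightarrow\theta M$.
Hence $k\leq k\,e_d(L)\leq e_d(\theta M)$.
\end{proof}

\subsection{Two eigenfunctions of $\theta$}\label{s3.2}

Number the $\theta_i$ so that $\theta_iP\neq 0$ if and only if $i\leq r$.
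Here $r\geq 1$, since the identity functor is projective. By exactness,
the $\theta_i$ with $i>r$ vanish on all of $\mathscr{A}$. Choose
decompositions
\begin{displaymath}
\theta_i\theta\cong\bigoplus_{j=1}^m\theta_j^{\oplus b_{ij}}.
\end{displaymath}
By Subsection~\ref{s2.4}, there are real numbers $c_1,\dots,c_r\geq 0$,
not all zero, and $\beta\geq 0$ such that
$\sum_{i=1}^r c_ib_{ij}=\beta c_j$, for all $j\leq r$. For
$M\in\mathscr{A}$, define
\begin{displaymath}
g(M)=\sum_{i=1}^r c_i\,\ell(\theta_iM),\qquad
h(M)=\sum_{i=1}^r c_i\dim\Hom(P,\theta_iM).
\end{displaymath}

\begin{lemma}\label{lem-gh}
The functions $g$ and $h$ have the following properties.
\begin{enumerate}[$($a$)$]
\item\label{gh.1} $g$ is additive, $h$ is subadditive, and $0\leq h\leq g$.
\item\label{gh.2} $g(\theta M)=\beta g(M)$ and $h(\theta M)=\beta h(M)$,
for all $M\in\mathscr{A}$.
\item\label{gh.3} $h(L)>0$.
\item\label{gh.4} If $h(M)>0$, then $\Hom(P,M)\neq 0$.
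\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\eqref{gh.1} follows from exactness of the $\theta_i$, left
exactness of $\Hom(P,{}_-)$ and Lemma~\ref{lem-bound}.

Let $f$ be either $\ell$ or $\dim\Hom(P,{}_-)$. Since $f$ respects direct
sums and $\theta_jM=0$ for $j>r$, we have
\begin{displaymath}
\sum_{i=1}^r c_i f(\theta_i\theta M)
=\sum_{i,j=1}^r c_ib_{ij}f(\theta_jM)
=\beta\sum_{j=1}^r c_jf(\theta_jM).
\end{displaymath}
This is Claim~\eqref{gh.2}.

For $i\leq r$, the module $\theta_iP$ is a non-zero direct summand of some
$P^{\oplus k}$, and so $\Hom(P,\theta_iP)\neq 0$. Therefore
$\beta h(L)=h(P)>0$, which gives Claim~\eqref{gh.3}.

If $h(M)>0$, then $\Hom(P,\theta_iM)\neq 0$, for some $i$. As $\theta_i$
is a direct summand of $\theta$, we obtain
$\Hom(\theta P,M)\cong\Hom(P,\theta M)\neq 0$. Now Claim~\eqref{gh.4}
follows from \eqref{eq-summand} with $\theta'=\theta$.
\end{proof}

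\subsection{A maximum principle}\label{s3.3}

The next proposition is the key step.

\begin{proposition}\label{prop-add}
The function $h$ is a scalar multiple of $g$. In particular, it is
additive on $\mathscr{A}$.
\end{proposition}

\begin{proof}
If $M$ is a subquotient of $P$, then the integers $\dim\Hom(P,\theta_iM)$
and $\ell(\theta_iM)$ lie between $0$ and $\ell(\theta_iP)$. Hence $g$ and
$h$ take only finitely many values on subquotients of $P$. One such
subquotient is $L$, for which $g(L)\geq h(L)>0$. Among the subquotients
$X$ of $P$ with $g(X)>0$, we can therefore choose one for which
\begin{displaymath}
t=h(X)/g(X)
\end{displaymath}
is maximal, and then $h(X)>0$. Put $\delta=tg-h$. We will show that
$\delta=0$.

By the choice of $t$, we have $\delta(X)=0$ and $\delta(M)\geq 0$, for
every subquotient $M$ of $P$ (if $g(M)=0$, then also $h(M)=0$). By
Lemma~\ref{lem-gh}\eqref{gh.1},
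\begin{equation}\label{eq-super}
\delta(M)\geq\delta(M')+\delta(M/M'),\qquad
\text{for all }M'\subset M\text{ in }\mathscr{A}.
\end{equation}
The filtration $0\subset P\subset P^{\oplus 2}\subset\dots\subset
P^{\oplus k}$ induces, on any subquotient of $P^{\oplus k}$, a finite
filtration whose factors are subquotients of $P$. Thus \eqref{eq-super}
gives $\delta\geq 0$ on all of $\mathscr{A}$. Using \eqref{eq-super} once
more, we see that if $\delta$ vanishes on a module in $\mathscr{A}$, then
it vanishes on all subquotients of that module.

By Lemma~\ref{lem-gh}\eqref{gh.4}, we have
$\Hom(L,\theta X)\cong\Hom(P,X)\neq 0$. Hence the simple module $L$ embeds
into $\theta X$, and $P=\theta L$ embeds into $\theta^2X$. By
Lemma~\ref{lem-gh}\eqref{gh.2},
\begin{displaymath}
\delta(\theta^2X)=\beta^2\delta(X)=0.
\end{displaymath}
Consequently, $\delta(P)=0$, and so $\delta(P^{\oplus k})=k\,\delta(P)=0$,
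for all $k$. Passing to subquotients, we get $\delta=0$ on $\mathscr{A}$.
\end{proof}

\begin{corollary}\label{cor-hom}
If $K$ is a non-zero submodule of $P$, then $\Hom(P,K)\neq 0$.
\end{corollary}

\begin{proof}
The inclusion $K\subset\theta L$ is adjoint to a non-zero map
$\theta K\to L$, which is surjective because $L$ is simple. Since $h$ is
additive and non-negative, we get
$\beta h(K)=h(\theta K)\geq h(L)>0$. It remains to apply
Lemma~\ref{lem-gh}\eqref{gh.4}.
\end{proof}

\section{Socles}\label{s4}

\subsection{The main result}\label{s4.1}

We can now prove the statement announced in Subsection~\ref{s1.2}.

\begin{theorem}\label{thm-main}
For every simple $\mathfrak{g}$-module $L$ and every finite
dimensional $\mathfrak{g}$-module $V$, the socle of
$V\otimes_{\mathbb{C}}L$ is essential and has finite length. Moreover,
each simple submodule of $V\otimes_{\mathbb{C}}L$ is a quotient of
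$E\otimes_{\mathbb{C}}L$, for some finite dimensional
$\mathfrak{g}$-module $E$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-main}}\label{s4.2}

We keep the notation of Section~\ref{s3}. Let $N$ be a non-zero submodule
of $V\otimes_{\mathbb{C}}L\subset P$. Choose a non-zero submodule
$K\subset N$ for which the integer $\ell(K)$ is as small as possible. By
Corollary~\ref{cor-hom}, there is a non-zero homomorphism
$\varphi:P\to K$.

Let $K'$ be any non-zero submodule of $K$. By minimality and additivity,
$\ell(K/K')=0$. Lemma~\ref{lem-bound} then gives $\Hom(P,K/K')=0$, so that
$\varphi(P)\subset K'$. Thus the non-zero module $\varphi(P)$ is contained
in every non-zero submodule of $K$, and is therefore simple.

Hence $N$ contains a simple submodule, which shows that the socle of
$V\otimes_{\mathbb{C}}L$ is essential. This socle is semi-simple and
noetherian, so it has finite length. Finally, if $N$ itself is simple,
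then $N=\varphi(P)$ is a quotient of $P$, and $P$ is a direct summand of
$E\otimes_{\mathbb{C}}L$.\hfill\qed

\subsection{Some corollaries}\label{s4.3}

Following \cite[Subsection~3.3]{MMM}, for simple $\mathfrak{g}$-modules
$L$ and $L'$, write $L\triangleright L'$ if $L'$ is a quotient of
$V\otimes_{\mathbb{C}}L$, for some finite dimensional $V$. The following
statement is \cite[Conjecture~9]{MMM}.

\begin{corollary}\label{cor-sym}
The pre-order $\triangleright$ is symmetric, and hence is an equivalence
relation.
\end{corollary}

\begin{proof}
A surjection $V\otimes_{\mathbb{C}}L\to L'$ is adjoint to an embedding
$L\hookrightarrow V^*\otimes_{\mathbb{C}}L'$. The last assertion of
Theorem~\ref{thm-main}, applied to $L'$ and $V^*$, gives
$L'\triangleright L$.
\end{proof}

The application to Lie superalgebras now holds with no restriction on the
type or on the supermodule. The deduction is the one from
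\cite[Subsection~3.3]{CCM}.

\begin{corollary}\label{cor-super}
Let $\mathfrak{s}=\mathfrak{s}_0\oplus\mathfrak{s}_1$ be a finite
dimensional complex Lie superalgebra with reductive even part. Then each
simple $\mathfrak{s}$-supermodule $S$ is a quotient of
$U(\mathfrak{s})\otimes_{U(\mathfrak{s}_0)}L'$, for some simple
$\mathfrak{s}_0$-module $L'$ placed in even or odd degree.
\end{corollary}

\begin{proof}
Let $L$ be a simple and $V$ a finite dimensional $\mathfrak{s}_0$-module.
If $V$ is simple, then the center of $\mathfrak{s}_0$ acts on both modules
by scalars, and Theorem~\ref{thm-main} for
$[\mathfrak{s}_0,\mathfrak{s}_0]$ shows that $V\otimes_{\mathbb{C}}L$ has
essential socle. Having essential socle is preserved by extensions, so the
same holds for all $V$.

The supermodule $S$ is finitely generated over $U(\mathfrak{s}_0)$, so a
non-zero homogeneous component of $S$ has a simple
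$\mathfrak{s}_0$-quotient $L$. Then $S$ embeds into the supermodule
coinduced from $L$, whose restriction to $\mathfrak{s}_0$ is
$(\bigwedge\mathfrak{s}_1)^*\otimes_{\mathbb{C}}L$. By the previous
paragraph, our homogeneous component contains a simple
$\mathfrak{s}_0$-submodule $L'$. The induced map
$U(\mathfrak{s})\otimes_{U(\mathfrak{s}_0)}L'\to S$ is non-zero, and hence
surjective.
\end{proof}

\end{document}
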